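\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\HZ{H\underline{\mathbb{Z}}}
\def\HF{H\underline{\mathbb{Z}/p}}
\def\r{\rightarrow}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Map}{Map}

\title[Equivariant Eilenberg--Mac Lane spaces]{The homology of $\Z/p$-equivariant Eilenberg--Mac Lane spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an odd prime $p$, we calculate the $RO(\Z/p)$-graded $p$-local integral homology of $K(\underline{A},V)$ for every representation $V$ and every finitely generated abelian group $A$. This gives the groups of all unstable operations in $RO(\Z/p)$-graded cohomology with coefficients in $\underline{\Z/p}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

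Hu and Kriz \cite{hk} calculated the $RO(G)$-graded dual Steenrod algebra with constant coefficients for $G=\Z/2$. For $G=\Z/p$ with $p$ odd, Sankar and Wilson \cite{sw} decomposed $\HZ\wedge\HZ$ as a $p$-local module, and Hu, Kriz, Somberg and Zou \cite{hksz} found the products and coproducts in $\HF_\star\HF$. Stable operations have also been studied in integer degrees \cite{caruso,pan} and for general finite groups \cite{bwzz}.

Non-equivariantly, the Steenrod algebra is the stable range of a larger calculation, that of the homology of the spaces $K(A,N)$ by Serre \cite{serre} and Cartan \cite{cartan}. It is the larger calculation which classifies all cohomology operations and makes it possible to work with Postnikov towers of spaces. The equivariant problem is to determine
\begin{equation}\label{egoal}
\HZ\wedge K(\underline A,V)_+,\qquad K(\underline A,V)=\Omega^\infty(S^V\wedge H\underline A).
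\end{equation}
The stable calculations go around this problem. Serre's induction does not solve it, since the path fibration only adds trivial summands to $V$.

For $G=\Z/2$, $A=\Z/2$ and mod $2$ coefficients, with $\alpha$ the sign representation, Yi\u{g}it \cite{yigit} treated $V=m+\alpha$. Petersen \cite{petersen} gave Hopf ring generators for $V=n\alpha$ and $V=m+\alpha$, and described the generators for the other $V$ as cycles in a bar spectral sequence. For $p$ odd, let $\beta$ be a non-trivial irreducible real representation. Apart from trivial $V$, the earlier calculations we know of are those for the projective space $K(\underline\Z,\beta)=\C P^\infty_{\Z/p}$ \cite{lewis,sw} and for the equivariant lens space \cite{hksz}.

\vspace{3mm}
In this paper we calculate \eqref{egoal}, $p$-locally, for every odd prime $p$, every representation $V\neq0$ of $\Z/p$ and every finitely generated $A$. The result is Theorem \ref{tmain}. For $A=\Z/p$ it is an equivalence of $\HZ$-modules
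\begin{equation}\label{eintro}
\HZ\wedge K(\underline{\Z/p},V)_+\simeq\bigwedge_M E_M,
\end{equation}
where the smash product is over $\HZ$, and $M$ runs through the Milnor monomials which do not contain $\tau_0$ and have excess less than $\dim V$. The $E_M$ are equivariant forms of Cartan's elementary complexes. Each is a wedge of $\HZ$ and of explicit modules with two cells. The cells are representation spheres, and the number of copies of $\beta$ in each is read off from the exponents of $M$ by a rule given in Section \ref{sweights}.

We draw two consequences in Theorem \ref{tops}. First, $\HF\wedge K(\underline A,V)_+$ is an explicit wedge of suspensions of $\HF$ and of the module $HT$ of \cite{sw,hksz}, which gives the groups of unstable operations in all degrees. Second, for each classical operation, stable or not, we find exactly the degrees in which it lifts to an equivariant operation. These degrees can differ greatly from the stable ones. For example, the number of copies of $\beta$ added by a stable lift of $P^s$ grows linearly with $s$, whereas on classes of degree $m+n\beta$ it is enough to add $(p-1)n$ copies for every $s$. Our results are additive. Products can be computed after passing to Borel cohomology, but we do not resolve possible multiplicative extensions into the kernel of that map.

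\vspace{3mm}
The steps are as follows. In Section \ref{prelim} we introduce the two-cell modules. We show that a map into one of them can be built from two Borel cohomology classes whose restrictions to the fixed set have bounded degree in the Euler class (Proposition \ref{plift}). The problem is then to find Borel classes which give a basis of the cohomology of the underlying space, and whose leading terms give a basis of the cohomology of the fixed set. In Section \ref{sborel} we turn this into a question about polynomials in Milnor's generators (Proposition \ref{pdual}).

Section \ref{sweights} answers that question. We write down a family of polynomials (Proposition \ref{pelements}) and prove by a generating function identity that it is a basis (Proposition \ref{pcount}). The starting point is the formulas of \cite[Section 4]{hksz} for the stable generators $\underline\xi_i$, $\underline\tau_i$, $\underline\theta_i$ in Borel cohomology. Unstably, one also needs a family of elements interpolating between the classical $\xi_i$ and $\underline\theta_i$, and a rule for distributing the finitely many copies of $\beta$ in $V$ among the factors of a monomial. Section \ref{smain} assembles the answer.

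\section{Preliminaries}\label{prelim}

Let $G=\Z/p$. Except in the last Comment of the paper, $p$ is odd. Spectra are $p$-local, so $\HZ$ means $H\underline\Z_{(p)}$. On $\HZ$-modules, the suspensions by all non-trivial irreducible representations agree \cite{sw,hksz}, so we only need the spheres
$$S^{d,w}=S^{d-2w+w\beta}.$$
We write $H^*(X)$ for the ordinary mod $p$ cohomology of the space underlying a $G$-space $X$, and $H_G^*(X)=H^*(EG\times_GX)$ for its Borel cohomology. The Bockstein is $Q_0$, and
$$R=H^*(BG)=\F_p[b]\otimes\Lambda[u],\qquad |u|=1,\quad b=Q_0u.$$

For a $G$-spectrum $E$, let $\Phi E$ be the geometric fixed points, and put $E^c=F(EG_+,E)$ and $E^t=\Phi E^c$. By the Tate square \cite{gm}, $E$ is the homotopy pullback of
\begin{equation}\label{etate}
E^c\r\widetilde{EG}\wedge E^c\leftarrow\widetilde{EG}\wedge E.
\end{equation}
If $E=S^V\wedge H\underline A$ for a virtual representation $V$ with $\dim V=N$ and $\dim V^G=m$, then
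\begin{equation}\label{ecover}
E^c\simeq\Sigma^NH\underline A^c,\qquad \Phi E\simeq\tau_{\geq m}E^t.
\end{equation}
The first equivalence is the Thom isomorphism. The second reduces to $V=0$, where it holds because $\Phi E$ is connective and $E^G=\tau_{\geq0}E^{hG}$. In particular,
$$\pi_*\Phi\HZ=\F_p[b^{-1}]\subset\F_p[b^{\pm1}]=\pi_*\HZ^t,$$
and $\pi_*\Phi\HF$ is the part of $\pi_*\HF^t=R[b^{-1}]$ in non-positive cohomological degrees.

For an $\HZ$-module $L$, put
$$\Psi L=H\F_p\wedge_{\Phi\HZ}\Phi L.$$
This functor is symmetric monoidal, and $\Psi(\HZ\wedge X_+)=H\F_p\wedge X^G_+$. If $\Phi L$ is bounded below and $\Psi L=0$, then $\Phi L=0$, as one sees from the lowest homotopy group. We therefore have the following form of a criterion of Behrens and Wilson \cite{bw}.
\begin{itemize}
\item[$(*)$] A map of connective $\HZ$-modules whose underlying spectra have finite type is an equivalence if it induces isomorphisms on underlying mod $p$ homotopy and on $\pi_*\Psi$.
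\end{itemize}

\vspace{3mm}
By \eqref{etate} and \eqref{ecover}, a module map $S^{d,w'}\wedge\HZ\r S^{d,w}\wedge\HZ$ is determined by its underlying degree. The degree is arbitrary if $w'\leq w$, and is an arbitrary multiple of $p$ if $w'>w$. For $k\geq1$, let
$$C(d,k;w,w')=\mathrm{cofiber}\bigl(p^k:S^{d,w'}\wedge\HZ\r S^{d,w}\wedge\HZ\bigr).$$
Its cells are $S^{d,w}$ and $S^{d+1,w'}$. For example, $C(0,1;0,0)=\HF$, and $C(0,1;0,1)=\HZ\wedge T$, where $T$ is the cofiber of the degree $p$ map $S^{\beta-2}\r S^0$. As in \cite{hksz}, we put $HT=\HF\wedge T$.

For $C=C(d,k;w,w')$ we have $C^c=\Sigma^dH\underline{\Z/p^k}^{\,c}$. Let
$$\rho:C^c\r\Sigma^d\HF^c,\qquad\partial:C^c\r\Sigma^{d+1}\HF^c$$
be the reduction mod $p$ and the reduction of the integral Bockstein. We use the same letters for the induced operations. The attaching map of $C$ is zero on the homotopy of Tate spectra, hence also on that of geometric fixed points. It follows that $\pi_iC^t=\Z/p$ for all $i$. This group is detected by $\rho$ if $i-d$ is even and by $\partial$ if $i-d$ is odd. Also, $\pi_*\Phi C$ is the free $\F_p[b^{-1}]$-submodule of $\pi_*C^t$ generated by the groups in degrees $d-2w$ and $d+1-2w'$.

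\vspace{3mm}
Given $x\in H^d_G(X)$, restrict it to $H^*_G(X^G)=R\otimes H^*(X^G)$ and set $u=0$. The result has the form $\sum_jb^jy_j$ with $y_j\in H^{d-2j}(X^G)$. We say that $x$ has {\em weight $\leq w$} if $y_j=0$ for $j>w$, and then call $y_w$ its {\em symbol} (in weight $w$). Under products, weights add and symbols multiply.

\begin{proposition}\label{plift}
Let $X$ be a $G$-space such that $X$ and $X^G$ have finite type and $EG\times_GX\simeq BG\times X$ over $BG$. Let $z\in H^d(X;\Z/p^k)$. Suppose that $x\in H^d_G(X)$ and $x'\in H_G^{d+1}(X)$ have weights $\leq w$ and $\leq w'$, and that their underlying classes are unit multiples of $\rho z$ and $\partial z$. Then there is a module map
$$f:\HZ\wedge X_+\r C=C(d,k;w,w')$$
with underlying class $z$, such that $\Psi f$ pulls the duals of the two generators of $\pi_*\Psi C$ back to unit multiples of the symbols of $x$ and $x'$. The same holds for $z\in H^d(X;\Z)$ and $C=S^{d,w}\wedge\HZ$, with $x'$ omitted.
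\end{proposition}

\begin{proof}
We may assume that the units are $1$. Extend $z$ to a Borel class $\tilde z$ using the trivialization. Modulo $u$, we have $x-\rho\tilde z\equiv bv$ and $x'-\partial\tilde z\equiv bv'$ for some $v,v'\in H^*_G(X)$. Add to $\tilde z$ the integral Bockstein of $uv$, reduced mod $p^k$, and the image of $uv'$ under the inclusion $\Z/p\subset\Z/p^k$. Neither changes the underlying class. The first changes $\rho\tilde z$ by $Q_0(uv)\equiv bv$ and does not change $\partial\tilde z$. The second changes $\partial\tilde z$ by $Q_0(uv')\equiv bv'$ and does not change $\rho\tilde z$ modulo $u$. So we may assume
$$\rho\tilde z\equiv x,\qquad\partial\tilde z\equiv x'\pmod u.$$

Regard $\tilde z$ as a module map $\HZ\wedge X_+\r C^c$. By \eqref{etate}, it lifts to $C$ if the $\Phi\HZ$-module map
$$\Phi\tilde z:\Phi\HZ\wedge X^G_+\r C^t$$
lifts to $\Phi C$. The source is a free $\Phi\HZ$-module. Indeed, $\Phi\HZ$ is an $H\Z$-algebra in which $p=0$, and $H\Z\wedge X_+^G$ is a wedge of suspensions of $H\Z$ and of the $H\Z/p^i$. It is therefore enough to show that $\pi_*\Phi\tilde z$ takes values in $\pi_*\Phi C$.

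Let $a\in\pi_i(\Phi\HZ\wedge X^G_+)$. Modulo $u$, its image in $R[b^{-1}]\otimes H_*(X^G)$ is $\sum_{l\geq0}b^{-l}a_l$, where $a_l\in H_{i-2l}(X^G)$ and $a_0$ is the image of $a$ in $\pi_i\Psi(\HZ\wedge X_+)$. Suppose that $d-i=2j$. Then $\rho\,\Phi\tilde z(a)\in\F_p\cdot b^j$ is the Kronecker pairing of $a$ with the restriction of $\rho\tilde z$ to $X^G$. It can be computed modulo $u$, and equals
$$\pm b^j\sum_{l\geq0}\langle y_{j+l},a_l\rangle,$$
where the $y$'s are the coefficients of $x$. This is $0$ for $j>w$, and is $\pm b^w\langle y_w,a_0\rangle$ for $j=w$. For $d-i$ odd, the same calculation applies to $\partial$ and $x'$. So the lift exists, and since $a\mapsto a_0$ is onto, it has the stated effect on $\Psi$. For an integral class, omit everything concerning $x'$.
\end{proof}

\section{Borel cohomology of the Eilenberg--Mac Lane spaces}\label{sborel}

Let $N\geq1$ and $0\leq m\leq N$. Denote by $K(A;N,m)$ the $G$-space with a map to $\Map(EG,K(A,N))$ which is an underlying equivalence and which on fixed points is the $(m-1)$-connected cover of $\Map(BG,K(A,N))$. Its Borel construction is $BG\times K(A,N)$.

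If $E$ is any $G$-spectrum satisfying \eqref{ecover}, then $\Omega^\infty E=K(A;N,m)$. This is because the cofiber of $E^G\r E^{hG}$ is $\tau_{<m}E^t$, and $E^{hG}\r E^t$ is an isomorphism on $\pi_i$ for $i<N$. In particular,
$$K(\underline A,V)=K(A;\dim V,\dim V^G).$$
These are the cases with $N-m$ even. For $A=\Z/p$ we also allow $N-m=2n+1$, which gives $\Omega^\infty\Sigma^{m-1+(n+1)\beta}HQ$. Here $Q$ is the Mackey functor equal to $\Z/p$ on the free orbit and $0$ on the fixed orbit. The equivariant lens space is $K(\Z/p;1,0)$.

Put $K=K(\Z/p;N,m)$ and $B=N-m$. Then $K^G\simeq\prod_{i=m}^NK(\Z/p,i)$ (compare \cite{caruso}), and the fundamental class $\iota$ restricts to
\begin{equation}\label{eres}
\sum_{j=0}^Be_j\iota_{N-j}\in R\otimes H^*(K^G),\qquad e_{2a}=b^a,\quad e_{2a+1}=ub^a.
\end{equation}

We recall the classical calculation \cite{cartan,se}. Let $F(N)\subset H^*K(\Z/p,N)$ be the module generated by the fundamental class over the Steenrod algebra. Call a monomial in homogeneous elements {\em reduced} if the elements of even degree have exponents $<p$ and those of odd degree have exponents $\leq1$. Then the reduced monomials in any homogeneous basis of $F(N)$ form a basis of $H^*K(\Z/p,N)$. This includes $N=0$. The same holds for $K(\Z,N)$, $N\geq1$, with $F(N)$ replaced by the cokernel $F'(N)$ of
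\begin{equation}\label{eright}
F(N+1)\r F(N),\qquad\theta\iota_{N+1}\mapsto\theta Q_0\iota_N.
\end{equation}
It also holds for finite products of such spaces, with the direct sum of the modules. For $K^G$ this sum is
$$F(N,m)=\bigoplus_{i=m}^NF(i).$$
Restriction to the fixed set, followed by setting $u=0$ and $b=1$, gives an inhomogeneous linear map
$$\varphi:F(N)\r F(N,m).$$
(It is a specialization of the unit map of Lannes' $T$-functor \cite{lannes}.) We now describe its transpose.

\vspace{3mm}
Consider the algebra
$$P=\F_p[\xi,\xi_0,\xi_1,\dots]\otimes\Lambda[\tau,\tau_0,\tau_1,\dots],$$
$$\deg\xi_i=\deg\tau_i=p^i,\qquad\deg\xi=\deg\tau=0.$$
We call its generators {\em letters}. Let $P(0)$ be the subalgebra on the $\xi_i$ and $\tau_i$. Let $P(B)$ be the sum of the $\xi^a\tau^\eta P(0)$ with $2a+\eta\leq B$, and let $P(B)_{s,r}$ be its part with $s$ even and $r$ odd letters. For $g\in P$, let $\widehat g$ be the element of the completion of $P(0)$ with respect to $\deg$ obtained by the substitution
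$$\xi\mapsto\sum_{i\geq0}\xi_i,\qquad\tau\mapsto\sum_{i\geq0}\tau_i.$$
The {\em initial form} of $g$ is the term of lowest degree in $\widehat g$. The elements
$$X_i=\xi-\xi_0-\dots-\xi_{i-1},\qquad T_i=\tau-\tau_0-\dots-\tau_{i-1}\qquad(i\geq0)$$
generate $P$ freely and have initial forms $\xi_i$, $\tau_i$. So $g\mapsto\widehat g$ is injective. Finally, let $\kappa$ be the odd derivation of $P$ with $\kappa\tau=\xi$ and $\kappa\tau_i=\xi_i$ which vanishes on the even letters. It has square zero, preserves $\deg$, preserves $P(B)$ for even $B$, and commutes with the substitution.

The {\em excess} of a Milnor monomial $M=\prod_{i\geq1}\xi_i^{s_i}\prod_{i\geq0}\tau_i^{\eta_i}$ in the dual Steenrod algebra is $\exc M=2\sum s_i+\sum\eta_i$. By Kraines \cite{kraines}, the monomials of excess $\leq N$ form a basis of the graded dual $F(N)^\vee$. Put $s(r)=\lfloor(N-r)/2\rfloor$. If $M$ has $r$ odd letters, we identify it with its {\em homogeneous form}, obtained by multiplying by the power of $\xi_0$ which brings the number of even letters to $s(r)$. (Compare Miller's description of the Brown--Gitler modules \cite{miller}.) Then
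$$F(N)^\vee=\bigoplus_{r=0}^NP(0)_{s(r),r},$$
and $M$ lies in the topological degree
\begin{equation}\label{edeg}
d(M)=N+|M|=2\deg M+(N-r-2s(r)).
\end{equation}
If $d(M)$ is even, let $M^{(i)}$ be obtained by raising all indices in the homogeneous form by $i$.

\begin{proposition}\label{pdual}
{\rm(a)} There is an isomorphism $F(N,m)^\vee\cong\bigoplus_rP(B)_{s(r),r}$, with degrees related as in \eqref{edeg}, under which the transpose of $\varphi$ is $g\mapsto\widehat g$.

{\rm(b)} Up to signs depending only on $r$, the transpose of \eqref{eright} is $\kappa$, and the transpose of $Q_0:F(N)\r F(N)$ is the derivative with respect to $\tau_0$ of Milnor monomials.

{\rm(c)} The transpose of the $p$-th power map on the even part of $F(N)$ sends $M^{(1)}$ to $M$, and sends homogeneous forms containing $\xi_0$ or $\tau_0$ to $0$.
\end{proposition}

\begin{proof}
(a) By Milnor's formulas \cite{milnor} for the coaction on $b$ and $u$, the functionals
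$$\theta\mapsto\theta(b)|_{u=0,\,b=1},\qquad\theta\mapsto\theta(u)|_{u=0,\,b=1}$$
on the Steenrod algebra are $\widehat\xi$ and $\pm\widehat\tau$, with $\xi_0=1$. Let $j=2a+\eta$ with $\eta\in\{0,1\}$, and let $f\in F(N-j)^\vee$ be a monomial. By \eqref{eres} and the Cartan formula, the functional $\theta\mapsto\langle\varphi(\theta\iota),f\rangle$ is $\pm\widehat\xi^{\,a}\widehat\tau^{\,\eta}f$. Send $f$ to $\pm\xi^a\tau^\eta f$, with the same sign. If $f$ has $r-\eta$ odd letters, then its homogeneous form for $F(N-j)$ has $s(r)-a$ even letters. This gives the isomorphism and the statement on degrees.

(b) These are the coefficients of $(-)\otimes\tau_0$ and of $\tau_0\otimes(-)$ in Milnor's coproduct.

(c) In even degrees, $N=2s+r$. Apply an operation $\theta$ to the product $t_1\cdots t_sz_1\cdots z_r$ of the generators in the cohomology of $(\C P^\infty)^s\times(B\Z/p)^r$. Modulo the ideal $(z_1,\dots,z_r)$, and up to a sign depending only on $r$, the result is
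$$\sum\langle\theta,\xi_{i_1}\cdots\xi_{i_s}\tau_{j_1}\cdots\tau_{j_r}\rangle\,
t_1^{p^{i_1}}\cdots t_s^{p^{i_s}}(Q_0z_1)^{p^{j_1}}\cdots(Q_0z_r)^{p^{j_r}}.$$
Taking the $p$-th power raises every index by one.
\end{proof}

\section{Weights of Milnor monomials}\label{sweights}

Fix $B\geq0$ and put $n=\lfloor B/2\rfloor$. Let $M=\prod_{i\geq0}\xi_i^{s_i}\tau_i^{\eta_i}$ be a monomial in $P(0)$, and put $c_i=s_i+\eta_i$. We read $M$ from the highest index down, keeping track of a {\em counter} $\nu$ and a {\em switch}. At the start $\nu=n$, and the switch is on if $B$ is odd and off if $B$ is even. At each index $i\geq1$, the $c_i$ letters are sorted as follows.
\begin{enumerate}
\item If the switch is on and $\eta_i=1$, set $\tau_i$ aside as a {\em free} letter.
\item If more than $\delta=\min(p-1,\nu)$ letters remain, remove $\delta+1$ of them as a {\em block} and lower $\nu$ by $\delta$. Repeat this, with the new value of $\delta$, as long as possible.
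\item The remaining letters are {\em singles}. Lower $\nu$ by their number. If there is at least one, turn the switch on.
\end{enumerate}
A block of $\delta+1$ letters at index $i$ has weight $\delta p^i$. A single or a free letter has weight $p^i-p^{i-1}$. On reaching index $0$, give its letters the total weight
$$\eta_0+\min(\nu,s_0)\ \text{ if the switch is on},\qquad\min(\nu,c_0)\ \text{ if it is off}.$$
The {\em weight} $w(M)$ is the sum of all these contributions. It depends on $B$.

The weights belong to a slight modification $\ell(M)$ of the monomial basis. If $B$ is odd, or if all $c_i$ are $0$, put $\ell(M)=M$. Otherwise, let $h$ be the highest index with $c_h>0$. Let $j\geq1$ be the index at which the switch is first turned on, and let $j=0$ if there is no such index. Then $j\leq h$, the number $j$ depends only on $c_1,c_2,\dots$, and
\begin{equation}\label{eindep}
\text{for fixed $c$, the weight $w(M)$ is independent of the $\eta_i$ with $i\geq j$.}
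\end{equation}
For the indices with $c_i>0$, write $\omega_i=\tau_i/\xi_i$, and put
$$\ell(M)=\prod_i\xi_i^{c_i}\,\widetilde\omega_i^{\,\eta_i},\qquad
\widetilde\omega_i=\begin{cases}\omega_h&i=h,\\ \omega_i-\omega_h&j\leq i<h,\\ \omega_i-\omega_j&i<j.\end{cases}$$
For fixed $c$, the $\ell(M)$ form a basis of $\prod_i\xi_i^{c_i}\cdot\Lambda[\omega_i\mid c_i>0]$, which is the span of the corresponding $M$. So the $\ell(M)$ form a homogeneous basis of $P(0)$.

For even $B$, call $M$ {\em integral} if $\eta_h=0$ or all $c_i$ are $0$. If $\eta_h=0$, let $M^+$ be obtained by replacing one $\xi_h$ by $\tau_h$. Since $\kappa\omega_i=1$, we have $\kappa\ell(M^+)=\pm\ell(M)$. By \eqref{eindep}, $w(M^+)=w(M)$.

\begin{proposition}\label{pelements}
For each monomial $M\in P(0)_{s,r}$, there is an element $g(M)\in P(B)_{s,r}$ with initial form $\ell(M)$, all of whose terms have degree at most $\deg M-w(M)$. For even $B$ we can arrange that $g(M)=\pm\kappa g(M^+)$ whenever $M^+$ is defined.
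\end{proposition}

\begin{proof}
By the {\em size} of an element of $P$ we mean its total degree as a polynomial in $\xi$ and $\tau$. Thus $P(2n)$ consists of the elements of size $\leq n$, and $P(2n+1)$ of those in which the exponent of $\xi$ is at most $n$.

The elements $X_i$ and $T_i$ have size $1$. Their terms have degree $\leq p^{i-1}$ for $i\geq1$, and degree $0$ for $i=0$. For $i\geq1$ and $0\leq\delta\leq p-1$, put
\begin{equation}\label{eblocks}
\theta_{i,\delta}=X_i^{\delta+1}-X_0^\delta X_{i+1},\qquad
\mu_{i,\delta}=X_i^\delta T_i-X_0^\delta T_{i+1}.
\end{equation}
These have size $\leq\delta$, because the terms of size $\delta+1$ cancel. Their terms have degree $\leq p^i$. Since $(\delta+1)p^i<\delta+p^{i+1}$, their initial forms are $\xi_i^{\delta+1}$ and $\xi_i^\delta\tau_i$.

Form a product with a factor $\theta_{i,\delta}$ for each block, $X_i$ for each single, and $T_i$ for each free letter. At index $0$, if the switch is on, use $T_0^{\eta_0}X_0^a\xi_0^{s_0-a}$ with $a=\min(\nu,s_0)$, and count $T_0$ as free. If the switch is off, use $X_0^a\xi_0^{c_0-a}$ with $a=\min(\nu,c_0)$. The degree bounds of the factors add up to $\deg M-w(M)$. The size bounds of the factors which are not free add up to at most $n$, as recorded by the counter. For odd $B$, this product is the required $g(M)$, up to sign.

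For even $B$, change the product as follows.
\begin{itemize}
\item If $i>j$ and $\eta_i=1$, then all letters of index $i$ lie in blocks. Replace one $\theta_{i,\delta}$ by $\mu_{i,\delta}$.
\item If $j=0$ and $\eta_0=1$, replace one of the $a$ factors $X_0$ by $T_0$, or, if $a=0$, one factor $\xi_0$ by $\tau_0$.
\item If $j\geq1$, there is a single $X_j$. Let $\Pi$ be the product of the free factors. Replace $X_j\Pi$ by $T_j\Pi$ if $\eta_j=1$, and by $\kappa(T_j\Pi)$ if $\eta_j=0$.
\end{itemize}
These changes preserve the degree bound. Since $\tau^2=0$, both $T_j\Pi$ and $\kappa(T_j\Pi)$ have size $\leq1$. So the new product lies in $P(2n)$. We have $\omega_j\prod\omega_i=\omega_j\prod(\omega_i-\omega_j)$, and $\kappa$ sends this to $\prod(\omega_i-\omega_j)$. Hence the initial form of the new product is
$$\pm\prod_i\xi_i^{c_i}\prod_{i\geq j}\omega_i^{\eta_i}\prod_{i<j}(\omega_i-\omega_j)^{\eta_i}.$$
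Keep $c$, $r$ and the $\eta_i$ with $i<j$ fixed, and let the other $\eta_i$ vary. Then $\ell(M)$ is a linear combination of these initial forms. By \eqref{eindep}, the same combination of the products serves as $g(M)$. Finally, $\pm\kappa g(M^+)$ has all the properties required of $g(M)$, so we may use it instead.
\end{proof}

Let $g^{\mathrm{top}}(M)$ be the component of $g(M)$ in degree $\deg M-w(M)$.

\begin{proposition}\label{pcount}
For every $e$, the $g(M)$ with $\deg M-w(M)\leq e$ form a basis of the part of $P(B)$ in degrees $\leq e$. Consequently the $g^{\mathrm{top}}(M)$ form a homogeneous basis of $P(B)$.
\end{proposition}

\begin{proof}
The $g(M)$ are linearly independent, since their initial forms are. Each $P(B)_{s,r}$ is finite-dimensional in each degree. So it suffices to show that
\begin{equation}\label{eseries}
\sum_Mx^{\sum c_i}\,y^{\sum\eta_i}\,q^{\deg M-w(M)}
\end{equation}
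is the Poincar\'e series of $P(B)$, where $x$ counts letters, $y$ counts odd letters and $q$ records $\deg$. Put $z_i=q^{p^i}$ and $[\nu]=1+x+\dots+x^{\nu-1}$, with $[0]=0$, and let
$$S_k=\prod_{0\leq i<k}\frac{1+xyz_i}{1-xz_i},\qquad f_k(\nu)=[\nu]+\frac{x^\nu}{1-xz_k}.$$
Let $U_k(\nu)$ and $D_k(\nu)$ be the sums \eqref{eseries} over the monomials with all indices $\leq k$, when the counter starts at $\nu$ and the switch starts on and off, respectively. We claim that
\begin{equation}\label{eclaim}
\begin{aligned}
U_k(\nu)&=S_k\,(1+xy)f_k(\nu),\\
D_k(\nu)&=S_k\left((1+xy)[\nu]+x^\nu\,\frac{1+xyz_k}{1-xz_k}\right).
\end{aligned}
\end{equation}
For $\nu=n$ and $k\r\infty$, these become $S_\infty(1+xy)[n+1]$ and $S_\infty([n+1]+xy[n])$. Those are the Poincar\'e series of $P(2n+1)$ and $P(2n)$, so \eqref{eclaim} proves the Proposition.

For $k=0$, the definition gives $U_0=(1+xy)f_0$ and $D_0=(1+y)f_0-y$, in agreement with \eqref{eclaim}. Let $k\geq1$ and $z=z_{k-1}$, so that $z_k=z^p$. Suppose that steps (2) and (3), applied to $a$ letters with counter $\nu$, give $t$ blocks, $t'$ singles and the new counter $\nu'=\nu-a+t$. For a function $f$ of $\nu$, put
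$$(Lf)(\nu)=\sum_{a\geq0}x^az^{pt+t'}f(\nu').$$
Splitting off the first block, with $\delta=\min(p-1,\nu)$, we get
\begin{equation}\label{erec}
(Lf)(\nu)-x^{\delta+1}z^p(Lf)(\nu-\delta)=\sum_{a=0}^\delta(xz)^af(\nu-a).
\end{equation}
This determines $Lf$ as a power series in $x$. Now
$$f_k(\nu)-x^{\delta+1}z^pf_k(\nu-\delta)=[\nu+1]-x^{\delta+1}z^p[\nu-\delta].$$
On the other hand, $(1-xz)f_{k-1}(\nu)=[\nu+1]-xz[\nu]$, so by telescoping,
$$(1-xz)\sum_{a=0}^\delta(xz)^af_{k-1}(\nu-a)=[\nu+1]-(xz)^{\delta+1}[\nu-\delta].$$
The two right hand sides agree, since $\delta=p-1$ or $\delta=\nu$. By \eqref{erec},
$$Lf_{k-1}=f_k/(1-xz).$$
When the switch is on, the possible free letter $\tau_k$ contributes $1+xyz$. Hence $U_k=(1+xyz)LU_{k-1}$, which gives the first formula in \eqref{eclaim} by induction.

When the switch is off, each $a=c_k>0$ carries a factor $1+y$. The lower indices then contribute $U_{k-1}(\nu')$ if $t'>0$, and $D_{k-1}(\nu')$ if $t'=0$. By induction,
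$$D_{k-1}(\nu)-U_{k-1}(\nu)=S_{k-1}\,\frac{x^{\nu+1}y(z-1)}{1-xz}.$$
For each $t\geq0$ there is exactly one $a$ giving $t$ blocks and no singles, and for it $a+\nu'=\nu+t$. Correcting for the term $a=0$, we obtain
$$D_k=(1+y)\left(LU_{k-1}+\frac{D_{k-1}-U_{k-1}}{1-xz^p}\right)-yD_{k-1}.$$
Therefore $(1-xz)D_k(\nu)/S_{k-1}$ equals
\begin{multline*}
(1+y)\left((1+xy)[\nu]+x^\nu\frac{1+xyz}{1-xz^p}\right)
-y\bigl((1+xy)(1-xz)[\nu]+x^\nu(1+xyz)\bigr)\\
=(1+xyz)\left((1+xy)[\nu]+x^\nu\,\frac{1+xyz^p}{1-xz^p}\right).
\end{multline*}
This is the second formula in \eqref{eclaim}.
\end{proof}

We return to $K=K(\Z/p;N,m)$, with $B=N-m$. The weight of a Milnor monomial of excess $\leq N$ is that of its homogeneous form. Let $\{\bar x_M\}$ be the basis of $F(N)$ dual to $\{\ell(M)\}$.

\begin{proposition}\label{pclasses}
There are classes $x_M\in H_G^{d(M)}(K)$ of weight $\leq w(M)$, with underlying classes $\bar x_M$, whose symbols $y_M$ form the basis of $F(N,m)$ dual to $\{g^{\mathrm{top}}(M)\}$. Moreover,
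\begin{align}
Q_0\bar x_M&=\pm\bar x_{\tau_0M}&&\text{if $\eta_0=0$ and $\exc M<N$},\label{ebock}\\
\bar x_M^{\,p}&=\bar x_{M^{(1)}}&&\text{if $d(M)$ is even}.\label{efrob}
\end{align}
\end{proposition}

\begin{proof}
The element $\widehat{g(M)}$ is $\ell(M)$ plus terms of higher degree. By triangularity, there are elements $\theta_M\in F(N)$, equal to $\bar x_M$ plus terms of lower degree, which are dual to the $\widehat{g(M)}$. Since $\theta_M$ lies in the summand dual to a single $P(0)_{s(r),r}$, the degrees of its terms have the parity of $d(M)$. Multiplying these terms by powers of $b$ gives a homogeneous class
$$x_M\in\F_p[b]\otimes F(N)\subset H^*_G(K)$$
of degree $d(M)$. By Proposition \ref{pdual}(a), the $\varphi(\theta_M)$ are dual to the $g(M)$. By Proposition \ref{pcount}, $\varphi(\theta_M)$ therefore has no component in topological degrees below $d(M)-2w(M)$, and the components in degree $d(M)-2w(M)$ are dual to the $g^{\mathrm{top}}(M)$. This is the first assertion.

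The derivative of $\ell(M)$ with respect to $\tau_0$ is $0$ if $\eta_0=0$. That of $\ell(\tau_0M)$ is $\pm\ell(M)$ after setting $\xi_0=1$. This is clear for the Milnor monomial $M=1$, and for $M\neq1$ it holds because $M$ and $\tau_0M$ have the same $h\geq1$ and the same $j$. So \eqref{ebock} follows from Proposition \ref{pdual}(b).

The transpose of the $p$-th power kills $\ell(M)$ if $c_0>0$. Passing from $M^{(1)}$ to $M$ replaces $h$ by $h-1$ and $j$ by $\max(j-1,0)$. Since $M^{(1)}$ has no letters of index $0$, lowering the indices takes $\ell(M^{(1)})$ to $\ell(M)$. So \eqref{efrob} follows from Proposition \ref{pdual}(c).
\end{proof}

\begin{proposition}\label{pcoeff}
Let $N-m=2n$.

{\rm(a)} Pull the classes $x_M$ with $M$ integral back to $K_\Z=K(\Z;N,m)$. The reduced monomials in their underlying classes form a basis of $H^*(K_\Z)$, and the reduced monomials in their symbols form a basis of $H^*(K_\Z^G)$.

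{\rm(b)} For $k\geq2$, the $G$-spaces $K(\Z/p^k;N,m)$ and $K(\Z;N,m)\times K(\Z;N+1,m+1)$ have isomorphic algebras $H^*(X)$, $H^*_G(X)$ and $H^*(X^G)$, compatibly with the maps $H^*(X)\leftarrow H^*_G(X)\r R\otimes H^*(X^G)$. The classes $\rho\iota$ and $\partial\iota$ correspond to the fundamental classes of the two factors.
\end{proposition}

\begin{proof}
(a) Reduction $H^{2a}(BG;\Z)\r H^{2a}(BG)$ is an isomorphism for $a>0$. Hence
$$K_\Z^G\simeq K(\Z,N)\times\prod_{a=1}^nK(\Z/p,N-2a),$$
with fundamental classes the pullbacks of the $\iota_{N-2a}$, $0\leq a\leq n$. The vanishing of $Q_0$ on \eqref{eres} amounts to the relations
\begin{equation}\label{erel}
Q_0\iota_N=0,\qquad\iota_{N-2a+1}=-Q_0\iota_{N-2a}\quad(1\leq a\leq n).
\end{equation}
So the module $F'(N)\oplus\bigoplus_{a\geq1}F(N-2a)$ belonging to $K_\Z^G$ is the cokernel of the map $F(N+1,m+1)\r F(N,m)$ induced by the Bockstein. That map is compatible with \eqref{eright} under $\varphi$. By Proposition \ref{pdual} and the injectivity of $g\mapsto\widehat g$, its transpose is $\pm\kappa$. Thus the cokernel is dual to the kernel of $\kappa$ on $\bigoplus_rP(2n)_{s(r),r}$.

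Since $\kappa g^{\mathrm{top}}(M^+)=\pm g^{\mathrm{top}}(M)$, this kernel has as a basis the $g^{\mathrm{top}}(M)$ with $M$ integral. Hence the corresponding $y_M$ give a basis of the cokernel. The same argument with $\ell(M)$ shows that the corresponding $\bar x_M$ give a basis of $F'(N)$.

(b) By \cite{cartan}, the classes $\rho\iota$ and $\partial\iota$ give an isomorphism
$$H^*K(\Z,N)\otimes H^*K(\Z,N+1)\cong H^*K(\Z/p^k,N)$$
of algebras over the Steenrod algebra. Write their restrictions to the fixed set as $\sum e_j\iota_{N-j}$ and $\sum e_j\iota'_{N+1-j}$. Both are annihilated by $Q_0$, and have no terms of degree below $m$ on the fixed set. So both sums end at $j=2n$ and satisfy \eqref{erel}. For $a>0$, the maps
$$\rho:H^{2a}(BG;\Z/p^k)\r H^{2a}(BG),\qquad\partial:H^{2a-1}(BG;\Z/p^k)\r H^{2a}(BG)$$
are isomorphisms. The fixed set is therefore the product of $K(\Z/p^k,N)$ with the mod $p$ Eilenberg--Mac Lane spaces whose fundamental classes are $\iota_{N-2a}$ and $\iota'_{N+1-2a}$, $1\leq a\leq n$. This identifies the cohomologies of the fixed sets. The restriction maps agree on the two generators, hence everywhere.
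\end{proof}

\section{The $\Z/p$-equivariant Cartan theorem}\label{smain}

If $d(M)$ is even and $l=\sum l_ip^i$ with $0\leq l_i<p$, put
$$w_l(M)=\sum_il_i\,w(M^{(i)}).$$
Let $M$, $M'$ be monomials with $d(M)=d$ and $d(M')=d+1$, and let $k\geq1$. With $v_p$ the $p$-adic valuation, define the {\em elementary complex} $E(M,M';k)$ to be
\begin{align*}
&\HZ\vee\bigvee_{l\geq1}C\bigl(ld,\;k+v_p(l);\;w_l(M),\;w_{l-1}(M)+w(M')\bigr)&&\text{for $d$ even},\\
&\HZ\vee\bigvee_{l\geq1}C\bigl(l(d+1)-1,\;k;\;w(M)+w_{l-1}(M'),\;w_l(M')\bigr)&&\text{for $d$ odd}.
\end{align*}
Let $\mathcal M_N$ be the set of Milnor monomials of excess $<N$ not containing $\tau_0$. For $M\in\mathcal M_N$, put $E_M=E(M,\tau_0M;1)$.

Below, smash products of modules are over $\HZ$, and infinite ones are colimits along the inclusions of the summands $\HZ$. For $N-m=2n$, let $Y(N,m)$ be the smash product of the $E_M$ over the integral $M\in\mathcal M_N$ other than $1$. These are the monomials in which the highest index does not occur on a $\tau$. Also put
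$$E_\Z=\begin{cases}\bigvee_{l\geq0}S^{lN,\,w_l(1)}\wedge\HZ&\text{for $N$ even},\\
\HZ\vee(S^{N,n}\wedge\HZ)&\text{for $N$ odd}.\end{cases}$$
Here $1$ is the Milnor monomial with homogeneous form $\xi_0^{\lfloor N/2\rfloor}$. It has weight $n$.

\begin{theorem}\label{tmain}
Let $p$ be odd, $N\geq1$ and $0\leq m\leq N$. There is an equivalence of $p$-local $\HZ$-modules
$$\HZ\wedge K(\Z/p;N,m)_+\simeq\bigwedge_{M\in\mathcal M_N}E_M.$$
If $V$ is a representation with $\dim V=N$ and $\dim V^G=m$, this describes $K(\underline{\Z/p},V)$, and for $k\geq2$ we also have
\begin{align*}
\HZ\wedge K(\underline\Z,V)_+&\simeq E_\Z\wedge Y(N,m),\\
\HZ\wedge K(\underline{\Z/p^k},V)_+&\simeq E(1,1';k)\wedge Y(N,m)\wedge Y(N+1,m+1),
\end{align*}
where $1'$ is the monomial $1$ for the pair $(N+1,m+1)$.
\end{theorem}

This covers every finitely generated $A$, since direct sums of groups give smash products, and a finite group of order prime to $p$ contributes $\HZ$.

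\begin{proof}
Let $X$ be the space in question and $E$ the right hand side. Propositions \ref{pclasses} and \ref{pcoeff} give a family of Borel classes $x_M$ on $X$. The reduced monomials in their underlying classes form a basis of $H^*(X)$, and those in their symbols form a basis of $H^*(X^G)$.

Consider a factor $E(M,M';k)$ of $E$. By \eqref{ebock} or Proposition \ref{pcoeff}(b), there is a class $z\in H^d(X;\Z/p^k)$ with $\rho z=\bar x_M$ and $\partial z=\pm\bar x_{M'}$.

Suppose that $d$ is even. Recall that for $p$ odd, the differentials $d_i$ of the Bockstein spectral sequence of a space satisfy $d_{i+1}(a^p)=a^{p-1}d_ia$ for $a$ of even degree \cite[Section 6]{may}. Together with the Leibniz rule, this shows that $\bar x_M^{\,l}$ is the reduction of a class $z_l$ with coefficients in $\Z/p^{k+v_p(l)}$ such that $\partial z_l$ is a unit multiple of $\bar x_M^{\,l-1}\bar x_{M'}$. (The spectral sequence gives this modulo lower Bocksteins. The error is removed by adding a class with coefficients in the subgroup of index $p$.) By \eqref{efrob}, the Borel class $\prod_i(x_{M^{(i)}})^{l_i}$ extends $\bar x_M^{\,l}$, and it has weight $\leq w_l(M)$. The corresponding product for $l-1$, multiplied by $x_{M'}$, extends $\bar x_M^{\,l-1}\bar x_{M'}$. Proposition \ref{plift} now gives a map from $\HZ\wedge X_+$ to the $l$-th summand of $E(M,M';k)$.

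If $d$ is odd, we argue in the same way with $z_l$ equal to $z$ times the $(l-1)$-st power of its integral Bockstein. Then $\rho z_l=\pm\bar x_M\bar x_{M'}^{\,l-1}$ and $\partial z_l=\pm\bar x_{M'}^{\,l}$. For $E_\Z$ we use the powers of the integral fundamental class. On the first summand $\HZ$ of each factor we use the map induced by $X\r *$.

In this way each cell of each factor is assigned a reduced monomial in the $x_M$, and by taking products so is each cell of $E$. This is a bijection from the cells of $E$ to the reduced monomials. Indeed, a Milnor monomial of excess $\leq N$ lies outside $\mathcal M_N\cup\tau_0\mathcal M_N$ exactly when its degree $d$ is even and $c_0=0$. In that case it is $M^{(i)}$ for a unique $i\geq1$ and a unique $M\in\mathcal M_N\cup\tau_0\mathcal M_N$ of even degree. Integrality is unchanged by raising indices, and by multiplying a monomial $M\neq1$ by $\tau_0$.

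For a cell $S^{d,w}$ of $E$, the number $d-2w$ is the degree of the symbol of its monomial. So $0\leq d-2w\leq d$, and since $X^G$ has finite type, only finitely many cells have $d-2w$ below a given bound. Hence each factor is the product of its wedge summands, and $E$ is the homotopy limit of its finite smash products along the projections of the factors to $\HZ$. The maps constructed above therefore combine, by the diagonal of $X$, to a module map
$$f:\HZ\wedge X_+\r E.$$
On underlying mod $p$ homotopy, $f$ pulls the basis dual to the cells back to unit multiples of the reduced monomials in the $\bar x_M$. Since $\Psi$ is symmetric monoidal, Proposition \ref{plift} shows that $\Psi f$ pulls it back to unit multiples of the reduced monomials in the $y_M$. Both families are bases, so $f$ is an equivalence by $(*)$.
\end{proof}

Give a reduced monomial in the $\bar x_M$ the sum of the weights $w(M)$ of its factors.

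\begin{theorem}\label{tops}
Let $X$ be one of the spaces in Theorem \ref{tmain}.

{\rm(a)} A class $\theta\in H^d(X)$ is the underlying class of an element of $\HF^{\,d-2w+w\beta}(X)$ if and only if $\theta$ and $Q_0\theta$ are both linear combinations of reduced monomials of weight $\leq w$.

{\rm(b)} Under $\HF\wedge_{\HZ}(-)$, a summand $C(d,k;w,w')$ of one of the elementary complexes in Theorem \ref{tmain} becomes $S^{d,w}\wedge HT$ if $k=1$ and $w'=w+1$. In all other cases it becomes $(S^{d,w}\vee S^{d+1,w'})\wedge\HF$. Consequently $\HF\wedge X_+$ is a wedge of suspensions of $\HF$ and $HT$.
\end{theorem}

\begin{proof}
The reduced monomials $x_\mu$ in the $x_M$ form an $R$-basis of $H_G^*(X)$. So a Borel class $x$ is, modulo $u$, a linear combination of terms $b^ax_\mu$. The symbols of the $x_\mu$ are linearly independent. Hence $x$ has weight $\leq w$ if and only if $a+w(\mu)\leq w$ for every term which occurs. Thus
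\begin{itemize}
\item[$(**)$] a class in $H^*(X)$ has a Borel extension of weight $\leq w$ if and only if it is a linear combination of reduced monomials of weight $\leq w$.
\end{itemize}

(a) The condition is sufficient by Proposition \ref{plift}, since $C(d,1;w,w)=S^{d,w}\wedge\HF$. Conversely, for $E=S^{d,w}\wedge\HF$, the $H\F_p$-module map $E^G\r E^{hG}$ is zero on $\pi_i$ for $i<d-2w$. This follows from \eqref{ecover}, since $\pi_*E^{hG}$ injects into $\pi_*E^t$. So the image in Borel cohomology of a map $X_+\r E$ has weight $\leq w$. Apply this and $(**)$ to a lift of $\theta$ and to its Bockstein.

(b) If $k\geq2$ or $w'\leq w$, the attaching map is divisible by $p$, and becomes null. It remains to show that $k=1$ implies $w'\leq w+1$. Such a summand lies in some $E_M$. The rule for index $0$ shows that $w(\tau_0M)\leq w(M)+1$. If $d(M)$ is even, then $p\nmid l$, and $w'-w=w(\tau_0M)-w(M)$.

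If $d(M)$ is odd, put $M'=\tau_0M$. Applying $(**)$ to $p$-th powers gives $w(M'^{(i+1)})\leq p\,w(M'^{(i)})$. So, with $v=v_p(l)$,
$$w_l(M')-w_{l-1}(M')=w(M'^{(v)})-(p-1)\sum_{i<v}w(M'^{(i)})\leq w(M'),$$
and again $w'-w\leq1$. The last assertion follows from the equivalence
$$HT\wedge_{\HF}HT\simeq HT\vee\Sigma^{\beta-1}HT$$
of \cite[Proposition 4]{hksz}.
\end{proof}

The dual of $T$ is $\Sigma^{1-\beta}T$, and the coefficients of $\HF$ and $HT$ are given in \cite[Section 2]{hksz}. So Theorem \ref{tops}(b) determines, for every $W\in RO(G)$, the group $\HF^{\,W}K(\underline A,V)$ of operations $H\underline A^V\r\HF^{\,W}$.

\vspace{3mm}
\noindent
{\bf Remark:} Let $V=m+n\beta$. For a fixed $M$ and large $m$, $n$, the degree $d(M)-2w(M)+w(M)\beta-V$ is independent of $V$. For $M=\xi_i$ (one single) and $M=\xi_i^p$ (one block), it is
$$2p^{i-1}+(p^i-p^{i-1}-1)\beta\qquad\text{and}\qquad2(p^i-1)+(p-1)(p^i-1)\beta.$$
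These are the degrees of $\underline\xi_i$ and $\underline\theta_i$ in \cite{hksz}. In \eqref{eblocks}, $\theta_{i,0}=\xi_i$, and $\theta_{i,p-1}$ is the homogeneous form of the formula given there for $\underline\theta_i$.

For $M=\xi_1^s$ we have $\bar x_M=P^s\iota$. For large $m$, $n$ and $s=pt+t'$ with $0\leq t'<p$, we get $w(M)=n+t(p-1)^2+t'(p-2)$. If instead $n+\lceil n/(p-1)\rceil\leq s<N/2$, the blocks exhaust the counter, and $w(M)=w(\tau_0M)=pn$. In this range, by Theorem \ref{tops}(a), $P^s$ lifts to an operation on $\HF^{\,V}$ exactly in the degrees containing at least $pn$ copies of $\beta$.

\vspace{3mm}
\noindent
{\bf Comment:} For $A=\Z/p$, the remaining source degrees $m+n\beta$ in $RO(G)$ need no further calculation. Put $E=\Sigma^{m+n\beta}\HF$, $X=\Omega^\infty E$ and $N=m+2n$. If $n\geq0$ and $m\leq0$, then $X=K(\Z/p;N,0)$ for $N\geq1$, and $X$ is discrete with trivial action for $N\leq0$. If $n<0$, then $E^G\r E^{hG}$ is null, since it vanishes on $\pi_i$ for $i<m$ and its target has no homotopy above $N$. As $X$ is the homotopy pushout of $X^G\leftarrow EG_+\wedge X^G\r EG_+\wedge X$, we get
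$$X\simeq\bigl(EG_+\wedge K(\Z/p,N)\bigr)\vee\Bigl(\widetilde{EG}\wedge\prod_{i=N}^{m-2}K(\Z/p,i)\Bigr),$$
where $K(\Z/p,i)$ is a point for $i<0$. The Eilenberg--Mac Lane spaces here have trivial action, so the classical calculation applies.

\vspace{3mm}
\noindent
{\bf Comment:} Propositions \ref{pelements} and \ref{pcount} do not use that $p$ is odd, and their case $r=0$ gives the degrees of all the generators at $p=2$. Let $V=m+n\alpha$ and $N=m+n\geq1$. Now $R=\F_2[b]$ with $|b|=1$, and $\iota$ restricts to $\sum_{j\leq n}b^j\iota_{N-j}$. The proof of Proposition \ref{pdual}(a) identifies $F(N)^\vee$ with $P(0)_{N,0}$ and $F(N,m)^\vee$ with $P(2n)_{N,0}$, and $\deg$ is the topological degree. The first part of the proof of Proposition \ref{pclasses} gives Borel classes $x_M$ whose restrictions have degree $\leq w(M)$ in $b$, and whose underlying classes and symbols are bases of $F(N)$ and $F(N,m)$. By \eqref{etate} and \eqref{ecover}, which hold for $H\underline{\Z/2}$, the class $x_M$ lifts to the degree $\deg M-w(M)+w(M)\alpha$. Applying the criterion $(*)$, over $H\underline{\Z/2}$, to the square-free monomials in these lifts gives
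$$H\underline{\Z/2}\wedge K(\underline{\Z/2},V)_+\simeq H\underline{\Z/2}\wedge\bigwedge_M\bigl(S^0\vee S^{\deg M-w(M)+w(M)\alpha}\bigr).$$
Here $M$ runs through the monomials with $N$ letters in $\xi_0,\xi_1,\dots$, and $w$ is computed with $B=2n$.

\end{document}
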